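\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ua}{\overline{\alpha}}
\newcommand{\la}{\underline{\alpha}}

\title{The Value of Samples in the Unknown I.I.D.\@ Prophet Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A gambler must select online one of $n$ independent draws from an unknown distribution, after seeing $\gamma n$ samples from it. Correa, D\"utting, Fischer, and Schewior bounded the fraction of the expected maximum that can be guaranteed by an explicit function $b(\gamma)$, with $b(0)=1/e$ and $b(1)=\ln 2\approx0.693$. The only other known limit has been the optimal guarantee $\alpha^*\approx0.745$ for a known distribution. We give a new parametric upper bound that is smaller than $b(\gamma)$ for every $\gamma\ge1$, and smaller than $0.69$ for $n$ samples. We also show that every stopping rule falls short of $\alpha^*$ by $\Omega(1/(1+\gamma))$ as $n\to\infty$. This matches a known algorithm, so $\Theta(n/\varepsilon)$ samples are necessary and sufficient for a guarantee of $\alpha^*-\varepsilon$. Finally we give a stopping rule that attains $b(\gamma)$ for all $\gamma\le5/8$, which was known only for $\gamma\le1/(e-1)\approx0.582$.
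\end{abstract}

\section{Introduction}

In the \emph{i.i.d.\@ prophet problem} a gambler inspects $n$ independent draws from a distribution $F$ and has to accept or discard each of them on the spot. A stopping rule is judged by the ratio between the expected value it accepts and the expected maximum. If $F$ is known, the best ratio that can be guaranteed is $\alpha^*\approx0.745$~\cite{HK82,Kertz86,CFHOV17}.

Correa, D\"utting, Fischer, and Schewior~\cite{CDFS22} studied the problem when $F$ is unknown and the gambler is given $\gamma n$ samples instead. Their main result is that, for large $n$, no rule has a guarantee above
\[
 b(\gamma)=\begin{cases}(1+\gamma)/e&\text{if }\gamma\le 1/(e-1),\\ \gamma\ln(1+1/\gamma)&\text{otherwise.}\end{cases}
\]
They also obtained a guarantee of $1-1/e$ with $n$ samples, and of $\alpha^*-\varepsilon$ with $O_\varepsilon(n^2)$ samples.

The algorithmic results have since been improved several times. The guarantee for $n$ samples rose to $0.635$~\cite{CCES20}, to $0.648$~\cite{CDFSZ21}, and then to $0.671$~\cite{CCES24}. The bound $b(\gamma)$ was shown to be attainable for $\gamma\le1/(e-1)$~\cite{CDFSZ21,CCES24}, following work of Kaplan, Naori, and Raz~\cite{KNR20}. The number of samples that suffice for $\alpha^*-\varepsilon$ fell to $O(n/\varepsilon^6)$~\cite{RWW20} and then to $O(n/\varepsilon)$~\cite{CCES24}. To our knowledge the upper bound has remained $\min\{b(\gamma),\alpha^*\}$. In particular, it did not exclude that $1.32\,n$ samples are as good as knowing $F$.

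\paragraph{Our Contribution}
We improve the upper bound for every $\gamma\ge1$ and determine the rate at which the optimal guarantee approaches $\alpha^*$.

Our first result is a parametric upper bound, Theorem~\ref{thm:par} in Section~\ref{sec:linear}. The hard instances of~\cite{CDFS22} have values so far apart that only the largest one matters. We use gamma distributions with a random scale, for which the second-largest value matters as well but the past still reveals little. These instances recover $b(\gamma)$ as a limiting case. They give a smaller bound for all $\gamma\ge1$, and a bound below $0.69$ for $n$ samples, see Theorem~\ref{thm:below}.

We then show that $b(\gamma)$ is the optimal guarantee for all $\gamma\le5/8$, see Theorem~\ref{thm:tight}. Our rule looks at the ratio of the two largest values seen so far, and not only at ranks. Its analysis rests on an inequality for the two largest values in an i.i.d.\@ sequence.

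Our last result, Theorem~\ref{thm:rate} in Section~\ref{sec:many}, is that any rule with $k$ samples has guarantee at most $\alpha^*+3/n-cn/(n+k)$, for an absolute constant $c>0$. The $O(n/\varepsilon)$ samples used in~\cite{CCES24} are thus optimal up to a constant factor, and the guarantee $\alpha^*$ itself requires $\Omega(n^2)$ samples. Table~\ref{tab:overview} gives an overview. The exact guarantee for $\gamma>5/8$ remains open, and for $n$ samples it now lies between $0.671$ and $0.69$.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
Samples per value & Previous lower bound & Previous upper bound & This paper\\
\midrule
$1/(e-1)<\gamma\le5/8$ & rank-based rules~\cite{CCES24} & $b(\gamma)$ & exactly $b(\gamma)$\\
$\gamma=1$ & $0.671$ & $\ln2\approx0.693$ & below $0.69$\\
$\gamma\ge1$ & rank-based rules~\cite{CCES24} & $\min\{b(\gamma),\alpha^*\}$ & below both terms\\
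$\gamma\to\infty$ & $\alpha^*-O(1/\gamma)$ & $\alpha^*$ & $\alpha^*-\Theta(1/\gamma)$\\
\bottomrule
\end{tabular}
\caption{The optimal guarantee with $\gamma n$ samples as $n\to\infty$.}\label{tab:overview}
\end{table}

\paragraph{Further Related Work}
Stopping with an unknown scale parameter is a classical topic, studied for example by Samuels~\cite{Samuels81} for uniform and by Tamaki~\cite{Tamaki84} for gamma distributions. Correa et al.~\cite{CFJ26} consider prophet inequalities for variables with a common random scale. Fischer and Schewior~\cite{FS26} use an explicit instance of this kind to prove a quantitative form of the $1/e$ bound without samples; see also~\cite{AAIKS26}. Avoiding the Ramsey argument of~\cite{CDFS22} is therefore not new in itself. The same paper~\cite{FS26} also exploits that the top values of an i.i.d.\@ sequence cannot always be far apart, through an inequality different from ours.

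Rare and very large values have long been used to force a rule to wait, and our Lemma~\ref{lem:time} is a version of an argument of Cristi and Ziliotto~\cite{CZ24}. Section~\ref{sec:many} starts from the worst case for a known distribution, due to Hill and Kertz~\cite{HK82,Kertz86} and made explicit by Liu et al.~\cite{LPPSS21}. It applies to it a change of measure in the style of Chapman and Robbins~\cite{CR51}.

\section{Preliminaries}

Let $F$ be a distribution on $\R_+$ with finite mean. A \emph{$(k,n)$-stopping rule} sees samples $S=(S_1,\dots,S_k)$ and then values $X_1,\dots,X_n$ one at a time, all drawn independently from $F$. It may randomize but does not know $F$. Its stopping time is $\tau\in\{1,\dots,n,\infty\}$, and $X_\infty=0$. The rule has \emph{guarantee} $\alpha$ if $\E[X_\tau]\ge\alpha\,\E[\max_iX_i]$ for all $F$. Let $\alpha(k,n)$ be the supremum of all such guarantees, and let
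\[
 \ua(\gamma)=\limsup_{n\to\infty}\alpha(\lfloor\gamma n\rfloor,n),\qquad
 \la(\gamma)=\liminf_{n\to\infty}\alpha(\lfloor\gamma n\rfloor,n).
\]
The optimal guarantee for a known distribution is $\alpha^*=1/\beta$, where $\beta\in(1.34,1.35)$ is defined by
\begin{equation}\label{eq:beta}
 \int_0^1\frac{\dd y}{\psi(y)}=1,\qquad \psi(y)=\beta-1+y(1-\ln y).
\end{equation}
We use two known lower bounds: $\la(\gamma)\ge b(\gamma)$ for $\gamma\le1/(e-1)$~\cite{CDFSZ21}, and $\la(\gamma)\ge\alpha^*\gamma/(1+\gamma)$ for all $\gamma$~\cite{CCES24}.

Both of our upper bounds involve the fraction of the values that a rule inspects,
\[
 T=\frac{\min\{\tau,n\}}n=\frac1n\sum_{i=1}^n\one[\tau\ge i].
\]

\begin{lemma}\label{lem:time}
If a $(k,n)$-stopping rule has guarantee $\alpha$, then $\E[T]\ge\alpha$ for every distribution $F$.
\end{lemma}
\begin{proof}
Replace each draw from $F$ by $\delta^{-2}$, independently with probability $\delta$. This changes $\Pr[\tau\ge i]$ by at most $(k+n)\delta$, and the event $\tau\ge i$ is independent of $X_i$. The guarantee for the new distribution thus implies
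\[
 n\,\E_F[X_1]+\delta^{-1}n\bigl(\E_F[T]+(k+n)\delta\bigr)\ge\alpha\,\delta^{-2}\bigl(1-(1-\delta)^n\bigr).
\]
Multiply by $\delta/n$ and let $\delta\to0$.
\end{proof}

\section{Linear Number of Samples}\label{sec:linear}

We first prove the parametric upper bound and then use it to go below $b(\gamma)$ when $\gamma\ge1$. The last part of the section shows that no such improvement is possible when $\gamma\le5/8$.

\subsection{A Parametric Upper Bound}

Let $E_1(x)=\int_x^\infty e^{-z}z^{-1}\dd z$, and for $\ell,s>0$ and $v\ge0$ define
\[
 m(\ell)=\frac1\ell\int_0^\infty\bigl(1-e^{-\ell E_1(x)}\bigr)\dd x,\qquad
 g(s,v)=\int_0^1\Bigl(1-\frac v{sx}\Bigr)_+^s\dd x .
\]
The function $g$ is continuous, non-decreasing in $s$, and non-increasing in $v$.

\begin{theorem}\label{thm:par}
Let $\gamma,\ell>0$ and $\sigma\ge0$, let $U:[\gamma\ell,(\gamma+1)\ell]\to\R_+$ be continuous, and let
\[
 \Phi(y)=U(y)+\int_{\gamma\ell}^y\bigl(\sigma+g(s,U(s))\bigr)\dd s .
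\]
Then
\[
 \ua(\gamma)\le\frac{\max_y\Phi(y)}{\ell\,(m(\ell)+\sigma)} .
\]
\end{theorem}

One should think of $U$ as a continuation value, and of $\sigma$ as the weight given to Lemma~\ref{lem:time}. The proof reduces the problem to one with independent random variables from known distributions. We use the standard property of gamma distributions~\cite{Lukacs55} that, for independent $G$ and $G'$ with shapes $a$ and $a'$ and scale $1$, the ratio $G/(G+G')$ has distribution $\mathrm{Beta}(a,a')$ and is independent of $G+G'$.

\begin{lemma}\label{lem:gamma}
Let $a>0$ and $\rho\ge0$, and let $G_0,G_1,\dots$ be independent gamma variables with shape $a$ and scale $1$. Let $s_i=(k+i)a$. If a $(k,n)$-stopping rule has guarantee $\alpha$, then there are independent variables $W_i\sim(s_i+a)\,\mathrm{Beta}(a,s_i)$ and a stopping time $\tau$, with each event $\tau\ge i$ independent of $W_i$, such that
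\[
 \alpha\bigl(\E[\max\{G_1,\dots,G_n\}]+\rho\bigr)\le\E[W_\tau+\rho T],\qquad\text{where }W_\infty=0.
\]
\end{lemma}
\begin{proof}
Run the rule on $Z_j=G_j/G_0$ for $j=1,\dots,k+n$, with the first $k$ as samples. Given $G_0$ these variables are i.i.d. Multiplying the guarantee by $G_0$, adding $\rho$ times the inequality of Lemma~\ref{lem:time}, and averaging over $G_0$ shows that the left-hand side of the claim is at most $\E[G_{k+\tau}+\rho T]$, where $G_\infty=0$.

Let $\Sigma_j=G_0+\dots+G_j$ and $B_j=G_j/\Sigma_j=Z_j/(1+Z_1+\dots+Z_j)$. By induction, $B_1,\dots,B_j,\Sigma_j$ are independent and $B_j\sim\mathrm{Beta}(a,ja)$. The sequences $(Z_1,\dots,Z_j)$ and $(B_1,\dots,B_j)$ determine each other. For $j=k+i$ the event $\tau=i$ therefore depends only on $B_1,\dots,B_j$ and the randomness of the rule, and
\[
 \E\bigl[G_j\one[\tau=i]\bigr]=\E[\Sigma_j]\cdot\E\bigl[B_j\one[\tau=i]\bigr].
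\]
Since $\E[\Sigma_j]=s_i+a$, the claim holds with $W_i=(s_i+a)B_{k+i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:par}]
Apply Lemma~\ref{lem:gamma} with $k=\lfloor\gamma n\rfloor$, $a=\ell/n$, and $\rho=\sigma\ell$. All $s_i$ lie in the domain of $U$. As $n\to\infty$ we have $n\Pr[G_1>x]\to\ell E_1(x)$, so by Fatou's lemma
\[
 \liminf_{n\to\infty}\E[\max\{G_1,\dots,G_n\}]\ge\ell\,m(\ell).
\]

For the gambler we use the usual threshold decomposition. With $\tau'=\min\{\tau,n\}$,
\[
 W_\tau+\rho T\le U(s_{\tau'})+\sum_{i\le\tau'}\bigl(\sigma a+(W_i-U(s_i))_+\bigr).
\]
As the event $\tau\ge i$ is independent of $W_i$, it follows that
\begin{equation}\label{eq:dual}
 \E[W_\tau+\rho T]\le\max_{j\le n}\Bigl\{U(s_j)+\sum_{i\le j}\bigl(\sigma a+\E[(W_i-U(s_i))_+]\bigr)\Bigr\}.
\end{equation}
The mean of $W_i$ is $a$, and its size-biased version is $W_i'\sim(s_i+a)\,\mathrm{Beta}(1+a,s_i)$. Hence $\E[(W_i-v)_+]=a\,\E[(1-v/W_i')_+]$. As $a\to0$, the distribution $(s+a)\,\mathrm{Beta}(1+a,s)$ converges in total variation to that of $s\xi$ with $\xi\sim\mathrm{Beta}(1,s)$, uniformly for $s$ in the domain of $U$. Since $\Pr[\xi>z]=(1-z)_+^s$,
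\[
 \E\Bigl[\Bigl(1-\frac v{s\xi}\Bigr)_+\Bigr]=\int_0^1\Pr\Bigl[\xi>\frac v{sx}\Bigr]\dd x=g(s,v).
\]
The sums in~\eqref{eq:dual} are thus Riemann sums up to a vanishing error, and the right-hand side converges to $\max_y\Phi(y)$.
\end{proof}

The theorem contains the bound of~\cite{CDFS22} as a limiting case.

\begin{corollary}\label{cor:b}
For all $\gamma\ge0$ it holds that $\ua(\gamma)\le b(\gamma)$.
\end{corollary}
\begin{proof}
Let $\gamma>0$, $\sigma=0$, and $U(\ell t)=\ell u(t)$, where $u(t)=t\ln((\gamma+1)/t)$ for $t\ge(\gamma+1)/e$ and $u(t)=(\gamma+1)/e$ otherwise. As $\ell\to0$ we have $m(\ell)\to1$ and $g(\ell t,\ell u(t))\to(1-u(t)/t)_+=-u'(t)$. So $\max_y\Phi(y)/\ell\to u(\gamma)=b(\gamma)$. The case $\gamma=0$ follows because $\ua$ is non-decreasing.
\end{proof}

\subsection{Going Below $\mathbf{\ln2}$}

\begin{theorem}\label{thm:below}
It holds that $\ua(1)<0.69$. Moreover, $\ua(\gamma)<b(\gamma)$ for every $\gamma\ge1$.
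\end{theorem}

It will be convenient to work with $w=U(s)/s$. For $w\in[0,1]$, the substitution $z=w/x$ gives
\begin{equation}\label{eq:Q}
 g(s,sw)=1-w-Q(s,w),\qquad Q(s,w)=w\int_w^1\frac{1-(1-z)^s}{z^2}\dd z,
\end{equation}
where $Q(s,0)=0$. For $s<1$, expanding $(1-z)^s$ yields a series with positive terms,
\begin{equation}\label{eq:series}
 Q(s,w)=sw\Bigl(\ln\frac1w+\sum_{j\ge1}r_j(1-w^j)\Bigr),\qquad r_j=\frac{(1-s)(2-s)\cdots(j-s)}{j\,(j+1)!}.
\end{equation}
To evaluate it one can use that $\sum_jr_j=1+\Gamma'(1)-\Gamma'(1+s)/\Gamma(1+s)$.

For $\gamma=1$ we choose a piecewise linear function $U$. The next two lemmas, proved in Appendix~\ref{app}, reduce the resulting bound to finitely many numerical inequalities.

\begin{lemma}\label{lem:m}
$m(1/4)>0.857$.
\end{lemma}

\begin{lemma}\label{lem:concave}
Let $U(y)=A-By$ on an interval contained in $(0,1]$, with $0\le U(y)<y$ and $A/y\ge\pi^2U(y)/3$ throughout. Then $y\mapsto Q(y,U(y)/y)$ is concave on that interval.
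\end{lemma}

\begin{table}[ht]
\centering\small
\begin{tabular}{cccc@{\qquad\qquad}cccc}
\toprule
$s$&$w$&$\underline Q$&\eqref{eq:step}&$s$&$w$&$\underline Q$&\eqref{eq:step}\\
\midrule
0.25&0.72921&0.1092&1.20024& 0.40&0.24037&0.1761&1.20021\\
0.26&0.68666&0.1218&1.20011& 0.42&0.19012&0.1649&1.20015\\
0.28&0.60749&0.1428&1.20006& 0.44&0.14153&0.1468&1.20019\\
0.30&0.53508&0.1591&1.20009& 0.46&0.09409&0.1195&1.20009\\
0.32&0.46826&0.1711&1.20017& 0.48&0.04721&0.0780&1.20024\\
0.34&0.40609&0.1789&1.20004& 0.49&0.02376&0.0480&1.20003\\
0.36&0.34781&0.1825&1.20002& 0.50&0&0&\\
0.38&0.29276&0.1817&1.20005& &&&\\
\bottomrule
\end{tabular}
\caption{The entries $s$ and $w$ are exact, and $\underline Q$ is a lower bound on $Q(s,w)$ obtained from~\eqref{eq:series}. The last column is the left-hand side of~\eqref{eq:step} for this node and the next one, rounded down.}\label{tab:cert}
\end{table}

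\begin{proof}[Proof of Theorem~\ref{thm:below}]
\emph{The case $\gamma=1$.} Let $\ell=1/4$ and $\sigma=1/5$. Let $U(s)=sw$ at the nodes of Table~\ref{tab:cert}, and interpolate linearly. Then $U$ is decreasing and at most $0.183$. Consecutive nodes $(s,w,\underline Q)$ and $(s',w',\underline Q')$, with $\Delta=s'-s$, satisfy
\begin{equation}\label{eq:step}
 \frac{A\ln(s'/s)}\Delta+\frac{\underline Q+\underline Q'}2\ge1.2,\qquad\text{where }A=\frac{(w-w')ss'}\Delta .
\end{equation}
On $[s,s']$ we have $U(y)=A-By$ for some $B$. By~\eqref{eq:step}, $A\ln(s'/s)\ge\Delta$ and hence $A\ge s$. So $A/y\ge s/s'>0.9>\pi^2U(y)/3$, and Lemma~\ref{lem:concave} applies. By~\eqref{eq:Q}, the trapezoid bound for concave functions, and~\eqref{eq:step},
\[
 \Phi(s')-\Phi(s)=1.2\,\Delta-A\ln\frac{s'}s-\int_s^{s'}Q\Bigl(y,\frac{U(y)}y\Bigr)\dd y\le0 .
\]
Since $g(y,U(y))$ is non-decreasing in $y$, the function $\Phi$ is convex between consecutive nodes. Its maximum is therefore $\Phi(1/4)=0.72921/4$. Theorem~\ref{thm:par} and Lemma~\ref{lem:m} give
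\[
 \ua(1)\le\frac{0.72921}{0.857+0.2}<0.69 .
\]

\emph{General $\gamma\ge1$.} Let $L=\ln(1+1/\gamma)\le\ln2$, so that $b(\gamma)=\gamma L$. Let $\kappa=4/(5L)>1$ and $\sigma=\kappa-1$. Denote by $H(w)=-w\ln w-(1-w)\ln(1-w)$ the binary entropy. As $s\downarrow0$, by monotone convergence and Dini's theorem,
\[
 \frac{Q(s,w)}s\to w\int_w^1\frac{-\ln(1-z)}{z^2}\dd z=H(w)\qquad\text{uniformly on }[0,1].
\]
For $t\in[\gamma,\gamma+1]$ define
\[
 w_0(t)=\kappa\ln\frac{\gamma+1}t,\qquad w(t)=w_0(t)-\ell\int_t^{\gamma+1}H(w_0(z))\dd z,\qquad U(\ell t)=\ell t\,w(t).
\]
Then $w(t)\in[0,4/5]$ for small $\ell$, and by~\eqref{eq:Q}, uniformly in $t$ as $\ell\to0$,
\[
 \Phi'(\ell t)=tw'(t)+\kappa-Q(\ell t,w(t))=\ell tH(w_0(t))-Q(\ell t,w(t))=o(\ell).
\]
Also $m(\ell)\ge1-\ell\ln2$, because $1-e^{-x}\ge x-x^2/2$, $\int_0^\infty E_1=1$, and $\int_0^\infty E_1^2=2\ln2$. With $I=\int_\gamma^{\gamma+1}H(w_0(t))\dd t$, Theorem~\ref{thm:par} yields
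\[
 \ua(\gamma)\le\gamma\cdot\frac{\kappa L-\ell I+o(\ell)}{\kappa-\ell\ln2}.
\]
This is below $\gamma L$ for small $\ell$ provided that $I>L\ln2$.

If $t$ is uniform on $[\gamma,\gamma+1]$, then $w_0(t)=4\zeta/5$, where $\zeta$ has density proportional to $e^{-Lz}$ on $[0,1]$. The variance of $\zeta$ is $L^{-2}-(2\sinh(L/2))^{-2}\le1/12$. It is also the derivative of $-\E[\zeta]$ with respect to $L$, so $0.442\le1/2-L/12\le\E[\zeta]\le1/2$. The expansion $\ln2-H(w)=\sum_{j\ge1}(1-2w)^{2j}/(2j(2j-1))$ shows that $H(w)\ge(1-(1-2w)^2)\ln2$. Thus
\[
 \frac I{\ln2}\ge1-\E[(1-1.6\,\zeta)^2]\ge1-0.293^2-\frac{1.6^2}{12}>0.7>L.\qedhere
\]
\end{proof}

\subsection{A Tight Bound for up to $\mathbf{5n/8}$ Samples}

\begin{theorem}\label{thm:tight}
For every $\gamma\in[0,5/8]$ it holds that $\la(\gamma)=\ua(\gamma)=b(\gamma)$.
\end{theorem}

The natural candidate is the \emph{record rule}, which accepts the first value that exceeds everything seen before. For $\gamma>1/(e-1)$ it selects the largest value just often enough, but the second-largest too rarely. We modify it when the two best values so far are close: early on we sometimes decline the better one, and near the end we sometimes accept the worse one. The two changes are balanced so that a much larger value arriving later is no more likely to be missed. The following lemma shows that close values are frequent enough for this to pay off. We use the convention $0/0=0$.

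\begin{lemma}\label{lem:hardy}
Let $Y_1\ge Y_2$ be the two largest of $N\ge2$ independent draws from $F$. Then $\E[Y_2^2/Y_1]\ge\E[Y_2]/3$.
\end{lemma}
\begin{proof}
Let $\varphi_u(x)=\one[u<x](1-3u/x)$ and $K(x,y)=2\int_0^\infty\varphi_u(x)\varphi_u(y)\dd u$. For $x\ge y$, integration gives $K(x,y)=3y^2/x-y$. Call the draws $Z_1,\dots,Z_N$ and break ties by independent random labels. Let $J_i$ indicate that $Z_i$ ranks above all of $Z_3,\dots,Z_N$. Given the latter and their labels, $(Z_1,J_1)$ and $(Z_2,J_2)$ are i.i.d. Hence
\[
 \E[K(Y_1,Y_2)]=\binom N2\E[J_1J_2K(Z_1,Z_2)]
 =2\binom N2\E\int_0^\infty\bigl(\E[J_1\varphi_u(Z_1)\mid Z_3,\dots,Z_N\text{ and labels}]\bigr)^2\dd u\ge0.\qedhere
\]
\end{proof}

Let $1/(e-1)\le\gamma\le5/8$, $p=\gamma/(1+\gamma)\in[1/e,5/13]$, and $L=\ln(1/p)$, so that $b(\gamma)=pL/(1-p)$. We first work in continuous time. There are $N$ items with i.i.d.\@ values and independent uniform arrival times in $[0,1]$, and only items that arrive after time $p$ can be accepted. Number the items so that $Y_1\ge Y_2\ge\dots$, with ties broken by random labels. Append infinitely many items of value $0$, which the rule can simulate.

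Call an item a \emph{leader} if on arrival it is the best so far, and a \emph{runner-up} if it is the second-best. In both cases let $r\in[0,1]$ be the second-best value divided by the best value, including the new item. The \emph{ratio rule} acts as follows after time $p$.
\begin{enumerate}
\item[(a)] It declines the first leader after time $p$ if that leader arrives before time $p+r^2/43$. It accepts any other leader.
\item[(b)] As long as no leader has arrived after time $p$, it accepts a runner-up that arrives at a time $t\ge1-r/6$ if no other runner-up arrived in $[1-r/6,t)$.
\end{enumerate}
Let ALG be the value it accepts, and OPT the largest value that arrives after time $p$.

\begin{lemma}\label{lem:ratio}
$\E[\mathrm{ALG}]\ge b(\gamma)\,\E[\mathrm{OPT}]$.
\end{lemma}
\begin{proof}
Until the last step we condition on $Y_1,Y_2,\dots$, so that only the arrival times are random. Then $b(\gamma)\E[\mathrm{OPT}]=\sum_jLp^jY_j$.

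\emph{The record rule.} This rule accepts the first leader after time $p$, and we denote its value by REC. It selects item $j$ with probability $P_j=p\int_p^1(1-t)^{j-1}t^{-1}\dd t$. We have $P_1=Lp$ and $P_2=Lp^2-p(1-p)(1-L)\le Lp^2$. The inequality $P_3\ge Lp^3$ is equivalent to $(1+p)L-(3-p)/2\ge0$. This expression decreases in $p$ and is positive at $p=5/13$. As $P_j/p^j$ is convex in $j$, it follows that $P_j\ge Lp^j$ for all $j\ge3$. Thus
\begin{equation}\label{eq:rec}
 \E[\mathrm{REC}]-b(\gamma)\E[\mathrm{OPT}]\ge-p(1-p)(1-L)\,Y_2 .
\end{equation}

\emph{Deviations.} The ratio rule deviates from the record rule at most once. Suppose it does so at time $t$, when the two best items so far are $i<j$, and let $r=Y_j/Y_i$. The earlier of the two items then arrived before $p$, and the other $j-2$ items better than $j$ arrive after $t$. The next leader has expected value $C_i=(Y_1+\dots+Y_{i-1})/(i-1)$, where $C_1=0$.

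A deviation of type~(a) occurs with density $p(1-t)^{j-2}$ for $t\in[p,p+r^2/43]$, and it replaces $Y_i$ by $C_i$. A deviation of type~(b) replaces $C_i$ by $Y_j$. It requires in addition that the best item other than $i$ to arrive before $t$ arrived before $1-r/6$, which has probability $(1-r/6)/t$. In that case no earlier runner-up was accepted, because earlier runners-up had ratio at most $r$ and arrived before $1-r/6$. With
\[
 A_h(r)=\int_{1-r/6}^1\frac{1-r/6}t(1-t)^h\dd t,\qquad D_h(r)=\int_p^{p+r^2/43}(1-t)^h\dd t,
\]
we obtain the identity
\begin{equation}\label{eq:dev}
 \frac{\E[\mathrm{ALG}-\mathrm{REC}]}p=\sum_{i<j}\Bigl(A_{j-2}(Y_j/Y_i)\,(Y_j-C_i)+D_{j-2}(Y_j/Y_i)\,(C_i-Y_i)\Bigr).
\end{equation}

\emph{Terms with $i\ge2$.} We have $A_h(r)\le(r/6)^{h+1}/(h+1)$ and
\[
 D_1(r)\ge\frac{r^2}{43}\Bigl(\frac8{13}-\frac1{86}\Bigr)\ge\frac{r^2}{72}\ge A_1(r).
\]
As $1-t$ is larger on the range of $D_h$ than on that of $A_h$, it follows that $D_h\ge A_h$ for all $h\ge1$. Since $C_i\ge Y_i$, the term for $(i,j)$ is at least $-A_h(r)(1-r)Y_2$, where $h=j-2\ge1$. There are $h$ choices of $i$, and $(1-r)r^{h+1}\le4/27$. These terms thus sum to at least
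\[
 -\frac4{27}\sum_{h\ge1}\frac h{h+1}6^{-(h+1)}\,Y_2\ge-\frac4{27}\Bigl(\frac1{72}+\frac1{180}\Bigr)Y_2\ge-0.0029\,Y_2 .
\]

\emph{Terms with $i=1$.} Let $r=Y_2/Y_1$. The function $A_0(r)=-(1-r/6)\ln(1-r/6)$ is concave, so $A_0(r)\ge rA_0(1)\ge0.1519\,r$. Moreover,
\[
 \sum_{j\ge2}D_{j-2}(Y_j/Y_1)\le\sum_{h\ge0}D_h(r)=\int_p^{p+r^2/43}\frac{\dd t}t\le\frac{r^2}{43p}.
\]
These terms thus sum to at least $(0.1519-1/(43p))\,Y_2^2/Y_1$, and the coefficient is positive.

We now add~\eqref{eq:rec} and $p$ times~\eqref{eq:dev}, average over the values, and apply Lemma~\ref{lem:hardy}:
\[
 \E[\mathrm{ALG}]-b(\gamma)\E[\mathrm{OPT}]\ge p\,\Bigl(\frac{0.1519-1/(43p)}3-0.0029-(1-p)(1-L)\Bigr)\E[Y_2].
\]
The expression in parentheses has derivative $1/(129p^2)+1-L-(1-p)/p<0$ on $[1/e,5/13]$. At $p=5/13$ it is at least $0.03047-0.0029-0.02738>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
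By Corollary~\ref{cor:b} and~\cite{CDFSZ21} it suffices to prove $\la(\gamma)\ge b(\gamma)$ for $1/(e-1)\le\gamma\le5/8$. Fix $\delta\in(0,1/2)$ and let $N=\lfloor(1-\delta)(1+\gamma)n\rfloor$. Draw $N$ arrival times, and let $N_0$ of them lie before $p$. With probability $1-o(1)$ we have $N_0\le\lfloor\gamma n\rfloor$ and $(1-2\delta)n\le N-N_0\le n$. In that event, assign the times in increasing order to $N_0$ samples and to the first $N-N_0$ values, and run the ratio rule. Otherwise never stop.

Let $M_j$ be the expected maximum of $j$ draws, and recall that $M_j/j$ is non-increasing. The event above is independent of the values, so by Lemma~\ref{lem:ratio}
\[
 \E[X_\tau]\ge\E[\mathrm{ALG}]-o(1)M_N\ge\bigl((1-2\delta)b(\gamma)-o(1)\bigr)M_n,
\]
where the error terms do not depend on $F$. Now let $\delta\to0$.
\end{proof}

\section{Large Number of Samples}\label{sec:many}

We finally determine how many samples are needed to compete with a gambler who knows $F$.

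\begin{theorem}\label{thm:rate}
There is an absolute constant $c>0$ such that for all $k\ge0$ and $n\ge1$,
\[
 \alpha(k,n)\le\alpha^*+\frac3n-c\cdot\frac n{n+k}.
\]
\end{theorem}

We have not tried to optimize $c$, and the value given by the proof is very small. Together with the lower bound of~\cite{CCES24} the theorem settles the order of the gap.

\begin{corollary}
For all $\gamma\ge0$,
\[
 \alpha^*-\frac{\alpha^*}{1+\gamma}\le\la(\gamma)\le\ua(\gamma)\le\alpha^*-\frac c{1+\gamma}.
\]
For small $\varepsilon$ and large $n$, a guarantee of $\alpha^*-\varepsilon$ thus takes $\Theta(n/\varepsilon)$ samples. A guarantee of $\alpha^*$ requires $k\ge cn^2/3-n$.
\end{corollary}

The idea of the proof is as follows. On the worst known distribution, a nearly optimal rule must behave like the optimal threshold rule, and it satisfies Lemma~\ref{lem:time} with almost no slack. If large values are made slightly more frequent, the threshold rule stops earlier. To keep satisfying Lemma~\ref{lem:time} the rule must therefore react to its samples. With too few samples it cannot do so without often leaving the threshold rule on the original distribution.

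We may assume that $n\ge3$, as the theorem is trivial otherwise. The function $\psi$ in~\eqref{eq:beta} increases from $\beta-1$ to $\beta$ on $[0,1]$, with $\psi'(y)=-\ln y$ and $\beta/(\beta-1)<4$. Define $F$ by
\[
 F(x(y))=y^{1/n},\qquad x(y)=\beta\int_0^y\frac{\dd z}{\psi(z)^2},\qquad y\in[0,1].
\]
The expected maximum of $n$ draws is $M=\int_0^1x(y)\dd y$, which does not depend on $n$. Since $(y/\psi(y))'=(\beta-1+y)/\psi(y)^2$, we have $\beta x(1)-M=1$, that is,
\begin{equation}\label{eq:value}
 x(1)=\alpha^*(M+1).
\end{equation}
Let $y(t)$ solve $y'=-\psi(y)$ with $y(0)=1$. By~\eqref{eq:beta}, $y(1)=0$. Let $V(t)=x(y(t))$ and $v_i=V(i/n)$. Then $-V'(t)=\beta/\psi(y(t))$ is increasing and lies in $[1,4]$, and $v_i\ge1-i/n$ with $v_n=0$. Let $\tau^*$ be the first $i$ with $X_i>v_i$, and $T^*=\min\{\tau^*,n\}/n$. Expectations without a subscript refer to $F$.

\begin{lemma}\label{lem:stable}
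Consider a $(k,n)$-stopping rule with guarantee $\alpha$. Let $\varepsilon=(M+1)(\alpha^*-\alpha)+3/n$ and $d(S)=\E[\,|T-T^*|\mid S]$. Then $\varepsilon\ge0$, $\E[T]\le\alpha+\varepsilon$, and $\E[d(S)^2]\le144\,\varepsilon$.
\end{lemma}
\begin{proof}
Define the regret
\[
 R=\sum_{i=1}^n\one[\tau\ge i]\Bigl((X_i-v_i)_+-\one[\tau=i](X_i-v_i)\Bigr).
\]
Every term is non-negative, and by telescoping
\[
 X_\tau+T=v_0-R+\sum_{i=1}^n\one[\tau\ge i]\Bigl(\frac1n+(X_i-v_i)_++v_i-v_{i-1}\Bigr).
\]
Since $n(1-z^{1/n})\le-\ln z=\psi'(z)$,
\[
 1+n\,\E[(X_i-v_i)_+]\le1+\beta\int_{y(i/n)}^1\frac{\psi'(z)}{\psi(z)^2}\dd z=|V'(i/n)|.
\]
Also $n(v_{i-1}-v_i)\ge|V'((i-1)/n)|$. The $i$th term of the last sum thus has expectation at most $(|V'(i/n)|-|V'((i-1)/n)|)/n$, and these bounds add up to at most $3/n$. By~\eqref{eq:value},
\[
 \E[X_\tau]+\E[T]+\E[R]\le\alpha^*(M+1)+3/n=\alpha(M+1)+\varepsilon .
\]
As $\E[X_\tau]\ge\alpha M$ and $\E[T]\ge\alpha$, we get $0\le\E[R]\le\varepsilon$ and $\E[T]\le\alpha+\varepsilon$.

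Suppose that $T\ne T^*$, and let $i=\min\{\tau,\tau^*\}<n$. Then $R\ge|X_i-v_i|$ and $|T-T^*|\le1-i/n\le v_i$. For every $\delta>0$ we therefore have
\[
 |T-T^*|\le R/\delta+\one\bigl[\,|X_i-v_i|\le\delta v_i\text{ for some }i<n\bigr].
\]
The derivative of $F$ with respect to $\ln x$ is at most $x(y)/(n\,y\,x'(y))\le16/n$, because $x'$ varies by a factor of at most $16$. For $\delta\le1/2$ the indicator thus has expectation at most $16\ln\frac{1+\delta}{1-\delta}\le36\delta$, and for larger $\delta$ the bound $36\delta$ is trivial. The indicator is independent of $S$, so $d(S)\le\E[R\mid S]/\delta+36\delta$ for all $\delta>0$. Optimizing $\delta$ gives $d(S)^2\le144\,\E[R\mid S]$.
\end{proof}

Let $q=1-F(x(1/2))=1-2^{-1/n}\in[\frac1{2n},\frac1n]$. For $\eta\in(0,1]$, let $F_\eta$ have density $1+\eta(\one[x>x(1/2)]-q)$ with respect to $F$, and write $\E_\eta$ for expectations under $F_\eta$.

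\begin{lemma}\label{lem:earlier}
$\E_\eta[T^*]\le\E[T^*]-\eta/144$.
\end{lemma}
\begin{proof}
We have $F_\eta(v)\le F(v)$ for all $v$, and $F_\eta(v)=(1-\eta q)F(v)$ for $v\le x(1/2)$. Since $\psi>1$ on $[1/2,1]$, it holds that $v_j\le x(1/2)$ for $j\ge n/2$. Passing to $F_\eta$ thus multiplies $\Pr[\tau^*\ge i]=\prod_{j<i}F(v_j)$ by at most $(1-\eta q)^{h_i}\le1-\eta qh_i/2$, where $h_i$ is the number of integers $j$ with $n/2\le j<i$. Under $F$,
\[
 \Pr[\tau^*\ge i]\ge\exp\Bigl(\int_0^1\ln y(t)\dd t\Bigr)=\exp\Bigl(-\int_0^1\frac{\psi'(z)}{\psi(z)}\dd z\Bigr)=\frac{\beta-1}\beta>\frac14 .
\]
As $\sum_{i\le n}h_i\ge(n^2-1)/8\ge n^2/9$, the expectation of $T^*$ drops by at least $\frac1n\cdot\frac14\cdot\frac\eta{4n}\cdot\frac{n^2}9=\frac\eta{144}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Consider a rule with guarantee $\alpha$, and let $\varepsilon$ and $d$ be as in Lemma~\ref{lem:stable}. Let $\gamma=k/n$ and $\eta=(1+\gamma)^{-1/2}$. Let $\Lambda_S$ and $\Lambda_X$ be the likelihood ratios of $F_\eta$ to $F$ for the samples and for the values. They are independent and have mean $1$. Since $\eta^2\gamma\le1$,
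\[
 \E[(\Lambda_S-1)^2]=\bigl(1+\eta^2q(1-q)\bigr)^k-1\le2\eta^2\gamma .
\]
Hence $\E[\Lambda_S^2]\le3$, and in the same way $\E[(\Lambda_X-1)^2]\le2\eta^2$. Now write
\[
 \E_\eta[T]-\E[T]=\bigl(\E_\eta[T^*]-\E[T^*]\bigr)+\E[(\Lambda_S-1)(T-T^*)]+\E[\Lambda_S(\Lambda_X-1)(T-T^*)].
\]
The first term is at most $-\eta/144$ by Lemma~\ref{lem:earlier}. By Cauchy--Schwarz and Lemma~\ref{lem:stable}, the second is at most
\[
 \E\bigl[\,|\Lambda_S-1|\,d(S)\bigr]\le\sqrt{2\eta^2\gamma\cdot144\,\varepsilon}\le17\eta\sqrt{\gamma\varepsilon}.
\]
For the third we apply Cauchy--Schwarz twice, first conditionally on $S$, and use that $(T-T^*)^2\le|T-T^*|$. This bounds it by
\[
 \sqrt2\,\eta\,\E\bigl[\Lambda_S\sqrt{d(S)}\bigr]\le\sqrt6\,\eta\sqrt{\E[d(S)]}\le9\eta\,\varepsilon^{1/4}.
\]
On the other hand $\E_\eta[T]\ge\alpha\ge\E[T]-\varepsilon$, by Lemma~\ref{lem:time} for $F_\eta$ and by Lemma~\ref{lem:stable}. Altogether,
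\[
 \varepsilon\ge\eta\Bigl(\frac1{144}-17\sqrt{\gamma\varepsilon}-9\varepsilon^{1/4}\Bigr).
\]
Let $c_1=10^{-14}$ and suppose that $(1+\gamma)\varepsilon\le c_1$. Then the right-hand side is at least $\eta/288\ge1/(288(1+\gamma))>\varepsilon$, a contradiction. So $\varepsilon>c_1n/(n+k)$, and the theorem follows with $c=c_1/(M+1)$.
\end{proof}

\appendix
\section{Proofs of Lemmas~\ref{lem:m} and~\ref{lem:concave}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:m}]
Integration by parts gives $m(\ell)=\int_0^\infty e^{-x-\ell E_1(x)}\dd x$. Recall that $E_1(x)=-\gamma_E-\ln x+J(x)$, where $\gamma_E$ is Euler's constant and $J(x)=\int_0^1(1-e^{-ux})u^{-1}\dd u$. If $Y$ is a gamma variable with shape $5/4$ and rate $9/8$, then
\[
 m(1/4)=e^{\gamma_E/4}\,\Gamma(5/4)\,(9/8)^{-5/4}\,\E\bigl[e^{Y/8-J(Y)/4}\bigr].
\]
Here $\E[Y]=10/9$. The Laplace transform of $Y$ and the substitution $u=z/(1-z)$ yield
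\[
 \E[J(Y)]=\int_0^{8/9}\frac{1-(1+u)^{-5/4}}u\dd u=\ln\frac{17}9+\int_0^{8/17}\frac{1-(1-z)^{1/4}}z\dd z .
\]
The last integral is a power series in $8/17$ with decreasing positive coefficients. Its first three terms sum to less than $0.13$ and the rest to less than $0.001$, so $\E[J(Y)]<0.767$. By Jensen's inequality,
\[
 \ln m(1/4)\ge0.14430-0.09828-0.14723+0.13888-0.19175=-0.15408>\ln0.857.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:concave}]
We may assume that $U$ is not identically zero, and by continuity it suffices to consider $0<w<1$. From~\eqref{eq:Q}, for $s\le1$,
\[
 Q_{ss}\le0,\qquad \frac{Q_w}s=\int_w^1\frac{(1-z)^s}z\dd z-\frac{1-(1-w)^s}s,\qquad Q_{ww}=-\frac{s(1-w)^{s-1}}w\le-\frac sw .
\]
The quotient $(1-(1-w)^s)/s$ decreases in $s$, so
\[
 sQ_{sw}-Q_w=s^2\frac\partial{\partial s}\frac{Q_w}s\ge s^2\int_0^1\frac{\ln(1-z)}z\dd z=-\frac{\pi^2s^2}6 .
\]
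Let $w(y)=U(y)/y$ and $\theta=A/y\ge0$. Then $w'=-\theta/y$ and $w''=2\theta/y^2$, and therefore
\[
 y^2\frac{\mathrm d^2}{\mathrm dy^2}Q(y,w(y))=y^2Q_{ss}+\theta^2Q_{ww}-2\theta(yQ_{sw}-Q_w)\le\frac{\theta y}w\Bigl(\frac{\pi^2U(y)}3-\theta\Bigr)\le0.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AAIKS26} A.~AmaniHamedani, A.~Aouad, S.~I\c{s}{\i}k, T.~Kesselheim, and A.~Saberi. Bayesian optimal stopping: Invincible prophets and achievable philosophers. arXiv:2611.26829, 2026.
\bibitem{CR51} D.~G. Chapman and H.~Robbins. Minimum variance estimation without regularity assumptions. \emph{Annals of Mathematical Statistics}, 22, 1951.
\bibitem{CCES20} J.~Correa, A.~Cristi, B.~Epstein, and J.~A. Soto. The two-sided game of Googol and sample-based prophet inequalities. In \emph{Proc.\ SODA}, 2020.
\bibitem{CCES24} J.~Correa, A.~Cristi, B.~Epstein, and J.~A. Soto. Sample-driven optimal stopping: From the secretary problem to the i.i.d.\ prophet inequality. \emph{Mathematics of Operations Research}, 49, 2024. arXiv:2011.06516.
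\bibitem{CDFS22} J.~Correa, P.~D\"utting, F.~Fischer, and K.~Schewior. Prophet inequalities for independent and identically distributed random variables from an unknown distribution. \emph{Mathematics of Operations Research}, 47, 2022. arXiv:1811.06114.
\bibitem{CDFSZ21} J.~Correa, P.~D\"utting, F.~Fischer, K.~Schewior, and B.~Ziliotto. Unknown i.i.d.\ prophets: Better bounds, streaming algorithms, and a new impossibility. In \emph{Proc.\ ITCS}, 2021. arXiv:2007.06110.
\bibitem{CFJ26} J.~Correa, M.~Fichtl, R.~Jlibene, R.~Laraki, V.~Livanos, K.~Schewior, and V.~Verdugo. Threshold dynamics and correlated prophet inequalities. arXiv:2607.09887, 2026.
\bibitem{CFHOV17} J.~Correa, P.~Foncea, R.~Hoeksma, T.~Oosterwijk, and T.~Vredeveld. Posted price mechanisms for a random stream of customers. In \emph{Proc.\ EC}, 2017.
\bibitem{CZ24} A.~Cristi and B.~Ziliotto. Prophet inequalities require only a constant number of samples. In \emph{Proc.\ STOC}, 2024. arXiv:2311.09141.
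\bibitem{FS26} F.~Fischer and K.~Schewior. Prophet inequalities for mixtures of i.i.d.\ random variables. arXiv:2611.34264, 2026.
\bibitem{HK82} T.~P. Hill and R.~P. Kertz. Comparisons of stop rule and supremum expectations of i.i.d.\ random variables. \emph{Annals of Probability}, 10, 1982.
\bibitem{KNR20} H.~Kaplan, D.~Naori, and D.~Raz. Competitive analysis with a sample and the secretary problem. In \emph{Proc.\ SODA}, 2020.
\bibitem{Kertz86} R.~P. Kertz. Stop rule and supremum expectations of i.i.d.\ random variables: A complete comparison by conjugate duality. \emph{Journal of Multivariate Analysis}, 19, 1986.
\bibitem{LPPSS21} A.~Liu, R.~Paes Leme, M.~P\'al, J.~Schneider, and B.~Sivan. Variable decomposition for prophet inequalities and optimal ordering. In \emph{Proc.\ EC}, 2021.
\bibitem{Lukacs55} E.~Lukacs. A characterization of the gamma distribution. \emph{Annals of Mathematical Statistics}, 26, 1955.
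\bibitem{RWW20} A.~Rubinstein, J.~Z. Wang, and S.~M. Weinberg. Optimal single-choice prophet inequalities from samples. In \emph{Proc.\ ITCS}, 2020.
\bibitem{Samuels81} S.~M. Samuels. Minimax stopping rules when the underlying distribution is uniform. \emph{Journal of the American Statistical Association}, 76, 1981.
\bibitem{Tamaki84} M.~Tamaki. Optimal selection from a gamma distribution with unknown parameter. \emph{Zeitschrift f\"ur Operations Research}, 28, 1984.
\end{thebibliography}

\end{document}
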